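# Height zeta functions of toric fibrations by partial fractions

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · Notations and conventions · 1. Integrals of holomorphic functions in a tube · 2. Toric varieties · 3. Application to toric fibrations · References

## Introduction

Let $Y$ be a smooth projective variety over a number field $F$, with Picard rank $r$ and big anticanonical class. For a suitable open set $U$, the conjectures of Batyrev, Manin and Peyre [1, 11] predict that
$$
\#\{x\in U(F) : H(-K_Y,x)\le H\}\sim \Theta\, H(\log H)^{r-1}, \tag{$*$}
$$
with an explicit constant $\Theta$. One can approach $(*)$ through the height zeta function
$$
Z(y)=\sum_{x\in U(F)}H(y-K_Y,x)^{-1},\qquad y\in \operatorname{Pic}(Y)_{\mathbf C}.
$$

Suppose that $Y\to B$ is the fibration in toric varieties attached to a torsor under a split torus, and that $U$ is this torsor. The ascent theorem of Chambert-Loir and Tschinkel [8, Théorème 5.2.5] deduces three properties of $Z$ from hypotheses on $B$:

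- it continues meromorphically across the boundary of the effective cone;
- its poles are simple and lie along the facets of that cone;
- its leading term is the one predicted by Peyre.

This note gives a shorter proof of that theorem.

The starting point is due to Batyrev and Tschinkel [2, 3], and was extended to fibrations in [16, 8]. Poisson summation writes $Z$ as an integral, along an imaginary subspace $iM$, of a function with poles on hyperplanes $\ell_k=0$. In [3, 16, 8] this integral is continued by taking residues one variable at a time, and each step must preserve the estimates needed by the next. In [8] this calls for a theory of control classes, the removal of apparent poles, and an appendix of inequalities.

Here no residue is taken. Consider a denominator $\ell_I=\prod_{k\in I}\ell_k$. If some vector of $M$ makes all its factors positive, the contour can be moved away from the poles. Otherwise some positive combination $\psi=\sum c_k\ell_k$ vanishes on $M$, and
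$$
\frac1{\ell_I}=\frac1\psi\sum_{k}\frac{c_k}{\ell_{I\setminus\{k\}}}.
$$
The factor $1/\psi$ comes out of the integral, and the denominators are shorter. The numerator and the domain of integration never change, so one integrable majorant serves for the whole induction. The leading term is then found by rescaling and dominated convergence.

Partial fraction identities of this kind are classical; see Elliott [9] and Brion–Vergne [6]. I have not seen them used in this way for height zeta functions. The Fourier computations of §2 come from [2, 3, 8] and are reproved below. The geometry of the fibration is quoted from the earlier paper [7]. No result of [8] is used.

There are other methods for toric varieties themselves. Salberger [14] and de la Bretèche [5] count on universal torsors over $\mathbf Q$. Santens [15] avoids the technical theorem of [3] by harmonic analysis on universal torsors, followed by iterated residues. Bongiorno [4] and Takloo-Bighash, Tanimoto and Tschinkel [17] obtain asymptotics such as $(*)$ by counting in boxes of heights.

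Theorem 3.2.2 contains the ascent theorem as stated in [8]. It also gives the continuation and the leading term under a weaker hypothesis, which is the appropriate one for non-torsion torsors. Under that weaker hypothesis I prove that the poles are simple and confined to the facets only when the effective cone of $B$ is simplicial. Remark 3.2.3 shows that the corresponding analytic assertion is false for general cones.

Section 1 contains the complex analysis, §2 the Fourier analysis on the torus, and §3 the proof of the theorem.

## Notations and conventions

Vector spaces are real, finite-dimensional and normed. A *ball* is an open ball centred at $0$. For $\Omega\subset V$, put $\mathsf T(\Omega)=\Omega+iV$. A *facet* is a face of codimension one. The letter $A$ denotes a positive constant that may change from line to line.

Spaces with a natural lattice carry the Lebesgue measure of covolume one, and dual spaces carry the dual measure. If $\Lambda\subset V$ is an open polyhedral cone whose closure contains no line, put
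$$
\mathsf X_\Lambda(z)=\int_{\Lambda^*}e^{-\langle z,\xi\rangle}\,d\xi,\qquad z\in\mathsf T(\Lambda).
$$

Let $\Omega$ be open and convex with $0\in\overline\Omega$. A holomorphic function on $\mathsf T(\Omega)$ is *tame* if it extends holomorphically to the tube over some ball and is $O((1+\|z\|)^A)$ there.

## 1. Integrals of holomorphic functions in a tube

### 1.1. Statement of the theorem

Let $M\subset V$ be a subspace of dimension $d$, and let $p:V\to V'=V/M$ be the projection. The three spaces carry compatible Lebesgue measures. Let $(\ell_k)_{k\in E}$ be finitely many linear forms, and put
$$
\Lambda=\{x\in V:\ell_k(x)>0\text{ for all }k\in E\},\qquad \Lambda'=p(\Lambda).
$$
Assume that $\Lambda$ is non-empty, that $\overline\Lambda$ contains no line, and that $\overline\Lambda\cap M=\{0\}$. Then $\overline{\Lambda'}=p(\overline\Lambda)$ contains no line either.

**1.1.1. Circuits.** A *relation* is a non-zero $c\in\mathbf R_{\ge0}^E$ such that $\sum c_k\ell_k$ vanishes on $M$. A *circuit* is a subset of $E$ that is minimal among the supports of relations.

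A circuit $C$ supports only one relation up to scaling. Indeed, given two non-proportional ones, subtracting a suitable multiple of one from the other would reduce the support. The relations of minimal support span the extremal rays of the cone of relations. Choose one for each $C$, and put
$$
\psi_C=\sum_{k\in C}c_k\ell_k,\qquad D=\prod_C\psi_C .
$$
Each $\psi_C$ is a linear form on $V'$, positive on $\Lambda'$.

Suppose the $\ell_k$ form a basis of $V^*$. Then $c\mapsto\sum c_k\ell_k$ identifies the cone of relations with $\Lambda^*\cap M^\perp=(\Lambda')^*$. In that case *the $\psi_C$ are the equations of the facets of $\Lambda'$, each occurring once*.

**Theorem 1.1.2.** *Let $\Omega\subset V$ be a ball and $\kappa\in L^1(M)$. Let $g$ be holomorphic on $\mathsf T(\Omega)$, with*
$$
|g(z+im)|\ll(1+\|z\|)^A\kappa(m)\qquad(z\in\mathsf T(\Omega),\ m\in M).
$$
*Put $f=g\prod_{k\in E}(1+1/\ell_k)$. Then*
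$$
S(z)=(2\pi)^{-d}\int_Mf(z+im)\,dm,\qquad z\in\mathsf T(\Omega\cap\Lambda),
$$
*is a holomorphic function of $p(z)$, and $DS$ is tame as a function of $p(z)$.*

### 1.2. Proof of the theorem

For $I\subset E$, put $\Omega_I=\{x\in\Omega:\ell_k(x)>0\text{ for all }k\in I\}$ and
$$
S_I(z)=(2\pi)^{-d}\int_M\frac{g(z+im)}{\prod_{k\in I}\ell_k(z+im)}\,dm,\qquad z\in\mathsf T(\Omega_I).
$$
By dominated convergence, $S_I$ is holomorphic. It is invariant under $iM$, so its complex derivatives along $M$ vanish. The fibres of $p$ in $\mathsf T(\Omega_I)$ are convex, so $S_I$ descends to $\mathsf T(p\Omega_I)$.

Let $D_I$ be the product of the $\psi_C$ over the circuits $C\subset I$. Since $S=\sum_IS_I$ and $D_I$ divides $D$, it suffices to show that $D_IS_I$ is tame. We use induction on $|I|$.

*Suppose that $I$ contains no circuit.* Then $0$ is not in the convex hull of the forms $\ell_k|_M$, $k\in I$. By separation (Gordan's alternative), some $m_0\in M$ satisfies $\ell_k(m_0)>0$ for all $k\in I$. Scale it so that $m_0\in\Omega_I$, and let $s$ be a linear section of $p$.

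For $y\in V'_{\mathbf C}$ with $\operatorname{Re}y$ small, we can compute $S_I(y)$ at the point $z=m_0+s(y)$. The denominators are then bounded away from zero, so $S_I(y)\ll(1+\|y\|)^A$.

*Suppose that $I$ contains a circuit $C$.* For all $m\in M$ we have $\psi_C(z)=\sum_{k\in C}c_k\ell_k(z+im)$. Hence
$$
\psi_C\,S_I=\sum_{k\in C}c_k\,S_{I\setminus\{k\}}.
$$
For $k\in C$, the set $I\setminus\{k\}$ does not contain $C$, so $\psi_CD_{I\setminus\{k\}}$ divides $D_I$. Thus $D_IS_I$ is a combination of the tame functions $D_{I\setminus\{k\}}S_{I\setminus\{k\}}$ with polynomial coefficients. ∎

### 1.3. Three standard lemmas

**Lemma 1.3.1.** *Let $(h_u)$ be a family of holomorphic functions on the tube over a ball $\Omega$, and let $q_u\ge1$. Suppose that, uniformly in $u$:*

- *$h_u(z)\ll(q_u+\|z\|)^A$ on $\mathsf T(\Omega)$;*
- *$h_u$ is bounded on the tube over each compact subset of $\Omega\cap\Lambda$.*

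*Then for each $\varepsilon>0$ we have $h_u(z)\ll(q_u+\|z\|)^\varepsilon$ on the tube over a smaller ball, uniformly in $u$.*

*Proof.* Fix $a\in\Lambda\cap\frac12\Omega$ and $0<\theta<1$ with $A\theta\le\varepsilon$. Choose a ball $\Omega'\subset\frac12\Omega$ with $\theta a+\overline{\Omega'}\subset\Lambda$. For $z\in\mathsf T(\Omega')$, apply the three lines theorem to $e^{s^2}h_u(z+sa)$ on the strip $-1\le\operatorname{Re}s\le\theta$. This function is $O((q_u+\|z\|)^A)$ throughout and $O(1)$ on the right edge. At $s=0$ we obtain the exponent $A\theta/(1+\theta)\le\varepsilon$. ∎

**Lemma 1.3.2.** *Let $z\in\Lambda$. If $m\mapsto\mathsf X_\Lambda(z+im)$ is integrable on $M$, its integral is $(2\pi)^d\,\mathsf X_{\Lambda'}(pz)$.*

*Proof.* This function is the Fourier transform of the integrable function
$$
G_z(\xi)=\int_{\Lambda^*\cap(\xi+M^\perp)}e^{-\langle z,\xi'\rangle}\,d\xi',\qquad \xi\in V^*/M^\perp=M^*.
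$$
The facets of $\Lambda^*$ lie in hyperplanes $v^\perp$ with $v\in\overline\Lambda\setminus\{0\}$. Such a $v$ is not in $M$, so $v^\perp$ meets each $\xi+M^\perp$ in a null set. The integrand decays exponentially on $\Lambda^*$, so $G_z$ is continuous by dominated convergence. Apply Fourier inversion at $0$, where $G_z(0)=\mathsf X_{\Lambda'}(pz)$. ∎

**Lemma 1.3.3.** *Let $h$ be holomorphic on $\mathsf T(\Lambda)$. Let $P$ be a non-zero homogeneous polynomial such that $Ph$ extends holomorphically near $0$. Suppose that, for some $c\neq0$ and all $z\in\Lambda$,*
$$
\lim_{t\to0^+}t^{\dim V}h(tz)=c\,\mathsf X_\Lambda(z).
$$
*Then this limit holds for all $z\in\mathsf T(\Lambda)$, and $P$ vanishes on every facet of $\Lambda$.*

*Proof.* The hypothesis says that the first non-zero homogeneous term in the Taylor series of $Ph$ is $cP\mathsf X_\Lambda$. This proves the first claim and shows that $P\mathsf X_\Lambda$ is a polynomial. The integral defining $\mathsf X_\Lambda$ diverges at each boundary point of $\Lambda$, so $\mathsf X_\Lambda$ tends to infinity there by Fatou's lemma. Hence $P$ vanishes on the boundary. ∎

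## 2. Toric varieties

### 2.1. Preliminaries

**2.1.1. Heights** (see [2]). Let $G$ be a split torus of dimension $d\ge1$ over $F$. Put $M=X^*(G)_{\mathbf R}$ and $N=M^*$. Let $X$ be a smooth projective toric variety for $G$, with fan $\Sigma$ and primitive ray generators $(e_j)_{j\in J}$, and put $n=|J|$.

We identify a cone of $\Sigma$ with the corresponding subset of $J$, and write $\Sigma(d)$ for the set of maximal cones. The coordinates $m_j=\langle m,e_j\rangle$ embed $M$ in $\mathbf R^J$, which carries the sup norm. Put $\rho=(1,\dots,1)$.

For $\lambda\in\mathbf C^J$, let $\varphi_\lambda:N\to\mathbf C$ be linear on each cone, with $\varphi_\lambda(e_j)=\lambda_j$. Define $\nu_v:G(F_v)\to N$ by $\langle m,\nu_v(x)\rangle=-\log|m(x)|_v$. Its kernel $\mathbf K_v$ is the maximal compact subgroup; put $\mathbf K=\prod_v\mathbf K_v$. The canonical height on adelic points is
$$
H(\lambda,x)=\prod_vH_v(\lambda,x_v),\qquad H_v(\lambda,x_v)=\exp\varphi_\lambda(\nu_v(x_v)).
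$$

**2.1.2. Characters.** Let $\mathcal A$ be the Pontryagin dual of $G(\mathbf A)/G(F)\mathbf K$. At an infinite place, $\chi\in\mathcal A$ has the form $e^{-i\langle\mu_v,\nu_v(\cdot)\rangle}$ with $\mu_v\in M$. Put $\|\chi\|=\max_v\|\mu_v\|$. By the finiteness of the class group and the unit theorem, the homomorphism $\chi\mapsto(\mu_v)_{v\mid\infty}$ is proper.

For $m\in M$, the character $\chi_m=H(im,\cdot)^{-1}$ has $\mu_v=m$ for every $v\mid\infty$. Fix a continuous splitting of the idelic norm. At the infinite places it has absolute values $t^{a_v}$, with $\sum a_v=1$. It defines the discrete subgroup
$$
\mathcal U=\Big\{\chi\in\mathcal A:\sum_v a_v\mu_v=0\Big\}.
$$
Every $\chi$ is uniquely of the form $\chi_mu$ with $u\in\mathcal U$, where $m=\sum a_v\mu_v$. In particular $\|m\|+\|u\|\ll\|\chi_mu\|$.

Write $L_F(s,\chi_j)$ for the $L$-function of the unramified Hecke character $\chi_j=\chi\circ e_j$. If $u\in\mathcal U$, then $u_j$ is never a non-trivial power of the norm, so $L_F(s,u_j)$ is entire unless $u_j=1$. We use the classical bound [13]
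$$
sL_F(1+s,u_j)\ll(1+|s|+\|u\|)^A\qquad(|\operatorname{Re}s|\le1/3).
$$

**2.1.3. Measures.** Normalize the additive measures so that $\mathbf A/F$ has volume $1$. Let $\omega_v$ be the measure on $G(F_v)$ attached to $\bigwedge dx_i/x_i$. Put $\zeta^*=\operatorname{res}_{s=1}\zeta_F(s)$. Put $\zeta_v=(1-q_v^{-1})^{-1}$ at finite places and $\zeta_v=1$ at infinite places.

Give $G(\mathbf A)$ the measure $dx=(\zeta^*)^{-d}\prod_v\zeta_v^d\,\omega_v$. The norm-one part of $G(\mathbf A)/G(F)$ then has volume $1$ [18]. So the dual measure on $\mathcal A=M\times\mathcal U$ is $(2\pi)^{-d}dm$ times counting measure.

Peyre's local measure on $X(F_v)$ is $H_v(\rho,\cdot)^{-1}\omega_v$. By definition [11], the Tamagawa number of $X$ is therefore
$$
\tau(X)=(\zeta^*)^{n-d}\prod_v\zeta_v^{d-n}\int_{G(F_v)}H_v(\rho,x)^{-1}\omega_v>0.
$$

**2.1.4. A majorant.** Put
$$
w(m)=\sum_{\sigma\in\Sigma(d)}\prod_{j\in\sigma}(1+|m_j|)^{-1-\frac1{2d}},\qquad
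W(\chi)=\prod_{v\mid\infty}w(\mu_v),\qquad
\kappa(m)=\sum_{u\in\mathcal U}W(\chi_mu).
$$
These functions are *slowly varying*: a bounded translation of the argument changes the value by at most a bounded factor.

The function $w$ is integrable, because $(m_j)_{j\in\sigma}$ is a coordinate system on $M$. By slow variation, $W(\chi)$ is at most a constant times the integral of $\prod_vw(\mu'_v)$ over $\max_v\|\mu'_v-\mu_v\|\le1$. By properness and translation invariance, the characters satisfying this inequality for a given $\mu'$ form a set of uniformly bounded measure. Fubini's theorem now shows that $W$ is integrable on $\mathcal A$.

Thus *$\kappa$ is integrable on $M$*. Being slowly varying, it is also *bounded*.

### 2.2. Fourier transforms

For $\lambda\in\mathsf T(\mathbf R_{>0}^J)$ and $\chi\in\mathcal A$, put
$$
\widehat H(\lambda,\chi)=\int_{G(\mathbf A)}H(\rho+\lambda,x)^{-1}\chi(x)\,dx .
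$$
Note that $\widehat H(\lambda,\chi_m\chi)=\widehat H(\lambda+im,\chi)$.

**Proposition 2.2.1.** *The integral converges absolutely, and*
$$
\widehat H(\lambda,\chi)=R(\lambda,\chi)\prod_{j\in J}L_F(1+\lambda_j,\chi_j).
$$
*The function $R$ is holomorphic for $\operatorname{Re}\lambda_j>-1/3$, where it satisfies*
$$
R(\lambda,\chi)\ll(1+\|\lambda\|)^A(1+\|\chi\|)^{-1/2}\,W(\chi).
$$
*Moreover $R(0,1)=(\zeta^*)^{-n}\tau(X)$.*

*Proof.* Let $v$ be finite, with uniformizer $\varpi_v$, and put $\xi_j=\chi_j(\varpi_v)q_v^{-1-\lambda_j}$. Partition the lattice $G(F_v)/\mathbf K_v$ by the relative interiors of the cones. Up to the volume of $\mathbf K_v$, which is $1$ for almost all $v$, the local integral is
$$
\sum_{\sigma\in\Sigma}\prod_{j\in\sigma}\frac{\xi_j}{1-\xi_j}
=\prod_{j\in J}(1-\xi_j)^{-1}\cdot\sum_{\sigma\in\Sigma}\ \prod_{j\in\sigma}\xi_j\prod_{j\notin\sigma}(1-\xi_j).
$$
The last sum would equal $1$ if $\sigma$ ran over all subsets of $J$. The missing subsets have at least two elements, so the sum is $1+O(q_v^{-4/3})$ for $\operatorname{Re}\lambda_j>-1/3$. The product of these sums over $v$ is therefore holomorphic and uniformly bounded.

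Let $v$ be infinite, and write $\mu=\mu_v$. Up to a constant, the local integral is
$$
\mathcal F=\int_Ne^{-\varphi_{\rho+\lambda}(y)-i\langle\mu,y\rangle}dy=\sum_{\sigma\in\Sigma(d)}\mathcal F_\sigma,
\qquad \mathcal F_\sigma=\prod_{j\in\sigma}\frac1{1+\lambda_j+i\mu_j}.
$$
We have $\mathcal F_\sigma\ll(1+\|\lambda\|)^d\prod_{j\in\sigma}(1+|\mu_j|)^{-1}$.

The integrand is Lipschitz, and it decays exponentially together with its gradient. So the integral of the gradient is zero:
$$
i\mu\,\mathcal F=-\sum_\sigma\varphi_\sigma\mathcal F_\sigma ,
$$
where $\varphi_\sigma\in M_{\mathbf C}$ agrees with $\varphi_{\rho+\lambda}$ on $\sigma$. Since $\|\varphi_\sigma\|\ll1+\|\lambda\|$, the two formulas together give
$$
\mathcal F\ll\frac{(1+\|\lambda\|)^{d+1}}{1+\|\mu\|}\sum_\sigma\prod_{j\in\sigma}\frac1{1+|\mu_j|}
\le\frac{(1+\|\lambda\|)^{d+1}}{(1+\|\mu\|)^{1/2}}\,w(\mu).
$$

Multiplying over all places proves the factorization and the bound. The case of real $\lambda$ and $\chi=1$ gives absolute convergence. The value $R(0,1)$ is read off from 2.1.3. ∎

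**Corollary 2.2.2.** *For $u\in\mathcal U$, the function*
$$
\Phi_u(\lambda)=\widehat H(\lambda,u)\prod_{j\in J}\frac{\lambda_j}{1+\lambda_j}
$$
*extends holomorphically to the tube over a ball independent of $u$. On that tube,*
$$
\Phi_u(\lambda+im)\ll(1+\|\lambda\|)^A(1+\|m\|+\|u\|)^{-1/4}\,W(\chi_mu)\qquad(m\in M).
$$
*Moreover $\Phi_1(0)=\tau(X)$, and $\Phi_u(0)=0$ for $u\ne1$.*

*Proof.* By 2.1.2 and Lemma 1.3.1, for $\operatorname{Re}\lambda$ small,
$$
\prod_j\frac{\lambda_j}{1+\lambda_j}L_F(1+\lambda_j,u_j)\ll(1+\|\lambda\|+\|u\|)^{1/4}.
$$
Apply this at $\lambda+im$, and multiply by the bound for $R(\lambda+im,u)=R(\lambda,\chi_mu)$.

The value $\Phi_1(0)$ follows from that of $R(0,1)$. If $u\ne1$, then some $u_j\neq1$, because the $e_j$ generate the cocharacter lattice. The corresponding factor vanishes at $\lambda=0$. ∎

### 2.3. The Poisson formula

**Lemma 2.3.1.** *For $\lambda\in\mathsf T(\mathbf R^J_{>0})$ and $x\in G(\mathbf A)$,*
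$$
\sum_{\gamma\in G(F)}H(\rho+\lambda,\gamma x)^{-1}=\int_{\mathcal A}\widehat H(\lambda,\chi)\chi(x)^{-1}d\chi .
$$
*Both sides converge absolutely. They are bounded independently of $x$, locally uniformly in $\lambda$.*

*Proof.* Since $\varphi_{\rho+\lambda}$ is Lipschitz, translation by a compact subset of $G(\mathbf A)$ changes $|H(\rho+\lambda,\cdot)|$ by a bounded factor. Comparison with the integral over $G(\mathbf A)$ shows that the series converges absolutely and locally uniformly in $x$.

Its sum is a continuous integrable function on $G(\mathbf A)/G(F)\mathbf K$, with Fourier transform $\widehat H(\lambda,\cdot)$. By Proposition 2.2.1 this transform is $O(W)$, locally uniformly in $\lambda$. Fourier inversion gives the formula and the bound. ∎

## 3. Application to toric fibrations

### 3.1. Holomorphy

**3.1.1. The fibration.** The setting is that of [8, §5]. The base $B$ is a smooth projective variety over $F$, with Picard rank $r_B$ and Tamagawa number $\tau(B)$. Let $\mathcal T\to B$ be a $G$-torsor, with associated map $\eta:M\to\operatorname{Pic}(B)_{\mathbf R}$. Put $Y=\mathcal T\times^GX$.

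Fix metrics on the line bundles of $B$, compatible with tensor products, and give $\mathcal T$ the induced arithmetic structure. Together with the canonical metrics on $X$, these define heights $H_B$ and $H_Y$. Write $\Lambda_B$ and $\Lambda_Y$ for the interiors of the effective cones, and put
$$
V=\mathbf R^J\times\operatorname{Pic}(B)_{\mathbf R},\qquad\Lambda=\mathbf R^J_{>0}\times\Lambda_B .
$$
Embed $M$ in $V$ by $m\mapsto(m,-\eta m)$. We use the following facts from [7, §2].

1. There is an identification $\operatorname{Pic}(Y)_{\mathbf R}=V/M$, compatible with the lattices. Under it, $\Lambda_Y=p(\Lambda)$ and $-K_Y=p(\rho,-K_B)$. In particular $r=n-d+r_B$.
2. For $b\in B(F)$, let $x_b\in G(\mathbf A)$ represent the arithmetic torsor $\mathcal T_b$. Then $\mathcal T_b(F)$ is identified with $G(F)$, and
$$
H_Y(p(\lambda,\alpha),\gamma)=H(\lambda,\gamma x_b)\,H_B(\alpha,b),\qquad H(m,x_b)=H_B(\eta m,b).
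$$
3. $\tau(Y)=\tau(X)\tau(B)$ [7, Théorème 2.5.5].

Since $\Sigma$ is complete, the inequalities $m_j\geq0$ for all $j$ force $m=0$. Hence $\overline\Lambda\cap M=\{0\}$.

Define the shifted zeta function and the shifted Arakelov $L$-functions by
$$
Z(y)=\sum_{x\in\mathcal T(F)}H_Y(y-K_Y,x)^{-1},\qquad
L(\alpha,\chi)=\sum_{b\in B(F)}\chi(x_b)^{-1}H_B(\alpha-K_B,b)^{-1}.
$$
Wherever the series converge absolutely,
$$
L(\alpha,\chi_m\chi)=L(\alpha-i\eta m,\chi),\qquad |L(\alpha,\chi)|\le L(\operatorname{Re}\alpha,1). \tag{3.1.2}
$$

**Proposition 3.1.3.** *Suppose that $L(\alpha,1)$ converges locally uniformly on $\Lambda_B$. Then $Z$ converges absolutely and is holomorphic on $\mathsf T(\Lambda_Y)$. For $z\in\mathsf T(\Lambda)$,*
$$
Z(pz)=(2\pi)^{-d}\int_Mf(z+im)\,dm,\qquad\text{where}\quad f(\lambda,\alpha)=\sum_{u\in\mathcal U}\widehat H(\lambda,u)L(\alpha,u).
$$

*Proof.* Apply Lemma 2.3.1 at $x=x_b$, multiply by $H_B(\alpha-K_B,b)^{-1}$, and sum over $b$. For real $z$, the uniform bound in that lemma shows that the series $Z$ converges and is locally bounded. This gives absolute convergence and holomorphy in the tube.

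Fubini's theorem then gives $Z(pz)=\int_{\mathcal A}\widehat H(\lambda,\chi)L(\alpha,\chi)\,d\chi$. Write $\chi=\chi_mu$ and use (3.1.2). ∎

### 3.2. Meromorphic continuation

**Hypotheses 3.2.1.**

- **(H1)** The cone $\Lambda_B$ is polyhedral. Let $(\ell_k)_{k\in J_B}$ be the equations of its facets, positive on $\Lambda_B$.
- **(H2)** The series $L(\alpha,1)$ converges locally uniformly on $\Lambda_B$.
- **(H3)** For each $u\in\mathcal U$, the function $L(\alpha,u)\prod_{k\in J_B}\ell_k(\alpha)$ extends holomorphically to the tube over a fixed ball. It is $O((1+\|\alpha\|+\|u\|)^A)$ there, uniformly in $u$.
- **(H4)** For $\alpha\in\Lambda_B$, we have $t^{r_B}L(t\alpha,1)\to\tau(B)\mathsf X_{\Lambda_B}(\alpha)$ as $t\to0^+$, and $\tau(B)\neq0$.

Let **(H3\*)** be (H3) with $\mathcal U$ replaced by all of $\mathcal A$. The hypotheses of [8, 5.2.2] are (H1), (H2), (H4), and a form of (H3\*) with a sharper bound in the character.

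Put $E=J\sqcup J_B$, with $\ell_j(\lambda,\alpha)=\lambda_j$ for $j\in J$. These forms define $\Lambda$. Let $\psi_C$ and $D$ be as in 1.1.1.

**Theorem 3.2.2.** *Assume (H1)–(H4).*

*(a) The function $DZ$ extends holomorphically to the tube over a neighbourhood of $\overline{\Lambda_Y}$. For each $\varepsilon>0$, if $\operatorname{Re}y$ is small enough, then*
$$
Z(y)\prod_C\frac{\psi_C(y)}{1+\psi_C(y)}\ll(1+\|y\|)^\varepsilon .
$$

*(b) For every $y\in\Lambda_Y$,*
$$
\lim_{t\to0^+}\frac{Z(ty)}{\mathsf X_{\Lambda_Y}(ty)}=\tau(Y).
$$

*(c) Suppose that (H3\*) holds, or that $\Lambda_B$ is simplicial. Then the poles of $Z$ are simple, and they are exactly the hyperplanes spanned by the facets of $\Lambda_Y$.*

When $B$ is a point the hypotheses hold trivially, and one recovers the theorem on toric varieties [8, Théorème 4.4.6].

*Proof of (a).* By (H2), (H3) and Lemma 1.3.1, for $\operatorname{Re}\alpha$ small,
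$$
\Psi_u(\alpha):=L(\alpha,u)\prod_{k\in J_B}\frac{\ell_k(\alpha)}{1+\ell_k(\alpha)}\ll(1+\|\alpha\|+\|u\|)^{1/4}.
$$
Combine this with Corollary 2.2.2. For $z=(\lambda,\alpha)$ with small real part,
$$
\Phi_u(\lambda+im)\,\Psi_u(\alpha-i\eta m)\ll(1+\|z\|)^A\,W(\chi_mu).
$$
Hence $g=\sum_u\Phi_u\Psi_u$ is holomorphic on the tube over a ball, and $g(z+im)\ll(1+\|z\|)^A\kappa(m)$. Since $f=g\prod_{k\in E}(1+1/\ell_k)$, Theorem 1.1.2 shows that $DZ$ is tame.

So $DZ$ is holomorphic on $\mathsf T(\Omega'\cup\Lambda_Y)$ for some ball $\Omega'$. By Bochner's theorem [10, Theorem 2.5.10], a holomorphic function on a connected open tube extends to its convex hull. Here the convex hull contains $\mathsf T(\Omega'+\Lambda_Y)$, and $\Omega'+\Lambda_Y$ is a neighbourhood of $\overline{\Lambda_Y}$.

Finally, $|Z(y)|\le Z(\operatorname{Re}y)$ on $\mathsf T(\Lambda_Y)$, so Lemma 1.3.1 gives the stated growth.

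*Proof of (b).* Fix $z=(\lambda,\alpha)\in\Lambda$ above $y$, and let $t>0$ be small. Proposition 3.1.3 reads
$$
(2\pi)^dt^rZ(ty)=t^{n-d}\int_M\Theta_t(m)\prod_{j\in J}\Big(1+\frac1{t\lambda_j+im_j}\Big)dm,
$$
where
$$
\Theta_t(m)=\sum_{u\in\mathcal U}\Phi_u(t\lambda+im)\;t^{r_B}L(t\alpha-i\eta m,u).
$$
By (3.1.2) and (H4), the factors $t^{r_B}L(t\alpha-i\eta m,u)$ are uniformly bounded. So the term of index $u$ is $O(W(\chi_mu))$, and $\Theta_t\ll\kappa$.

For fixed $m$ and small $t$, the terms of $\Theta_t(tm)$ are $O(W(u))$, which is summable. Corollary 2.2.2 and Lemma 1.3.3 therefore give
$$
\lim_{t\to0^+}\Theta_t(tm)=\tau(X)\tau(B)\,\mathsf X_{\Lambda_B}(\alpha-i\eta m).
$$

Given $m$, choose $j_0$ with $|m_{j_0}|=\|m\|$, and a maximal cone $\sigma$ containing $-e_{j_0}$. Then $j_0\notin\sigma$. We use this choice in both of the following ranges.

*The range $\|m\|>1$.* The factor of index $j_0$ is bounded by $2$. The other $n-d-1$ factors outside $\sigma$ are each $O(1/t)$. So this range contributes
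$$
\ll t\sum_{\sigma\in\Sigma(d)}\int_M\kappa(m)\prod_{j\in\sigma}\Big(1+\frac1{t+|m_j|}\Big)dm .
$$
Cut $M$ into unit cubes $Q$ in the coordinates $(m_j)_{j\in\sigma}$. On each cube the product has integral $O(|\log t|^d)$, and $\sup_Q\kappa\ll\int_Q\kappa$ by slow variation. The contribution is thus $O(t|\log t|^d)$, which tends to $0$.

*The range $\|m\|\le1$.* Replacing $m$ by $tm$ turns this part into
$$
\int_{\|m\|\le1/t}\Theta_t(tm)\prod_{j\in J}\frac{1+t(\lambda_j+im_j)}{\lambda_j+im_j}\,dm .
$$
Since $\kappa$ is bounded, the integrand is
$$
\ll\prod_{j\in J}\frac1{1+|m_j|}\le\frac1{1+\|m\|}\prod_{j\in\sigma}\frac1{1+|m_j|}\le w(m).
$$
It tends pointwise to $\tau(Y)\mathsf X_\Lambda(z+im)$. Dominated convergence and Lemma 1.3.2 give $t^rZ(ty)\to\tau(Y)\mathsf X_{\Lambda_Y}(y)$. This proves (b), as $\mathsf X_{\Lambda_Y}$ is homogeneous of degree $-r$.

*Proof of (c).* It suffices to show that the $\psi_C$ are the facet equations of $\Lambda_Y$, each occurring once. Then (a) shows that the poles are at most simple and lie on these hyperplanes. By (b) and Lemma 1.3.3, no factor of $D$ can be omitted.

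If $\Lambda_B$ is simplicial, the $\ell_k$ form a basis of $V^*$, and 1.1.1 applies.

Suppose instead that (H3\*) holds, and let $m\in M$. Apply it to $\chi_m$ and use (3.1.2). We find that
$$
L(\alpha,1)\prod_{k\in J_B}\ell_k(\alpha+i\eta m)
$$
extends holomorphically near $\alpha=0$. The factors with $\ell_k(\eta m)\ne0$ are invertible there and can be dropped. By Lemma 1.3.3, the remaining product vanishes on every facet of $\Lambda_B$, so none was dropped. Hence $\ell_k(\eta m)=0$ for all $k\in J_B$, and $\eta=0$.

The circuits are therefore the singletons of $J_B$ and the circuits contained in $J$. By 1.1.1 applied to $\mathbf R^J_{>0}$, the latter give the facets of its image $\Lambda_X$ in $\mathbf R^J/M$. Since $\Lambda_Y=\Lambda_X\times\Lambda_B$, the claim follows. ∎

**Remark 3.2.3.** The last argument shows that (H3\*) forces $\eta=0$, which is the reason for working with (H3). Under (H3), parts (a) and (b) hold for any polyhedral $\Lambda_B$. Part (c) covers simplicial cones, in particular those of the flag varieties studied in [16].

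For a non-simplicial cone, the additional forms $\psi_C$ in Theorem 1.1.2 can be true poles. Take $V=\mathbf R^3$, the four forms $z_3\pm z_1$ and $z_3\pm z_2$, the line $M=\mathbf R(1,1,0)$, and
$$
f(z)=\mathsf X_\Lambda(z)+\frac1{(z_3+z_1)(z_3-z_1)}.
$$
This function has simple poles along the facets of $\Lambda$, has leading term $\mathsf X_\Lambda$, and decays quadratically along $iM$. It is even the Laplace transform of a positive measure. Yet
$$
S=\mathsf X_{\Lambda'}+\frac1{2z_3},\qquad \Lambda'=\{|z_1-z_2|<2z_3\},
$$
and $z_3=0$ does not define a facet of $\Lambda'$. So the description of the poles in the analytic theorem [8, Théorème 3.1.14] needs a restriction on the cone. I do not know whether this phenomenon occurs for an actual base $B$.

**Corollary 3.2.4.** *Assume (H1)–(H4), and that $-K_Y\in\Lambda_Y$. Then there are $\delta>0$ and a polynomial $P$ of degree $r-1$ such that*
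$$
\#\{x\in\mathcal T(F):H_Y(-K_Y,x)\le H\}=H\,P(\log H)+O(H^{1-\delta}).
$$
*The leading coefficient of $P$ is $\mathsf X_{\Lambda_Y}(-K_Y)\,\tau(Y)/(r-1)!$.*

*Proof.* We use Landau's Tauberian theorem in the following form [12, Theorem B]. Let a general Dirichlet series $\mathcal Z(s)$ with non-negative coefficients converge for $\operatorname{Re}s>1$. Suppose that it continues to a larger half-plane, with a single pole at $s=1$ and polynomial growth in vertical strips. Then its counting function is
$$
\operatorname{res}_{s=1}\big(\mathcal Z(s)H^s/s\big)+O(H^{1-\delta})\qquad\text{for some }\delta>0.
$$

Take $\mathcal Z(s)=Z((1-s)K_Y)$. Every $\psi_C(-K_Y)$ is positive, so part (a) gives the continuation and the growth. By part (b), the pole has order $r$ and leading coefficient $\mathsf X_{\Lambda_Y}(-K_Y)\tau(Y)$. ∎
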